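\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\into}{\int_{B_1}}
\newcommand{\intc}{\int_{\C}}

\begin{document}

\title[A short proof of the second order classification]{A short proof of the second order classification\\ for a singular Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a positive function on the closed unit disk with a nondegenerate critical point at the origin. D'Aprile, Wei and Zhang proved that the problem
$$-\Delta v=\la V(x)|x|^2e^v\ \hbox{ in }B_1,\qquad v=0\ \hbox{ on }\partial B_1,$$
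has solutions blowing up only at the origin as $\la\to0^+$ exactly when $\det D^2V(0)>0$. They also showed that the blow-up is simple and identified its profile. We give a short proof of the whole statement. One complex Pohozaev identity yields the necessary condition, excludes non-simple blow-up and supplies the reduced equation of the construction. The infinite-dimensional part of the construction is an application of the ordinary implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

The equation $-\Delta v=\la V(x)|x|^{2N}e^v$ describes conformal metrics with a conical point, and it also arises in vortex models. When $N$ is a positive integer, solutions that concentrate at the origin may form a single bubble or may split into $N+1$ peaks (\cite{BT}, \cite{KL}). It is then natural to ask which behaviour a given potential $V$ allows.

We consider this question for $N=1$ in the unit disk $B_1\subset\R^2\simeq\C$. Given $\la_k\to0^+$, a \emph{blow-up sequence} is a sequence of solutions of
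\begin{equation}\label{eq0}
\left\{\begin{aligned}&-\Delta v_k=\la_kV(x)|x|^2e^{v_k}&&\hbox{in }B_1,\\ &v_k=0&&\hbox{on }\partial B_1,\\ &\la_k\into V(x)|x|^2e^{v_k}dx\le C,\end{aligned}\right.
\end{equation}
such that
\begin{equation}\label{blow}
\max_{B_1}v_k\to+\infty,\qquad \sup_{\e\le|x|\le1}v_k\le C(\e)\quad\forall\e>0.
\end{equation}
The blow-up is called \emph{simple} if
\begin{equation}\label{simple}
\sup_{\overline B_1}\big(v_k(x)+4\log|x|+\log\la_k\big)\le C.
\end{equation}
The candidate profiles are the solutions of
\begin{equation}\label{limit}
-\Delta U=|y|^2e^U\ \hbox{ in }\C,\qquad\intc|y|^2e^Udy<+\infty.
\end{equation}
By a theorem of Prajapat and Tarantello \cite{PT}, these are exactly the functions $U_b(ty)+4\log t$ with $t>0$ and $b\in\C$, where
$$U_b(y):=\log\frac{32}{(1+|y^2-b|^2)^2}.$$
On the potential we assume, after a rotation of the coordinates,
\begin{equation}\label{hyp}
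\begin{gathered}
V\in C^2(\overline B_1),\qquad \min_{\overline B_1}V>0,\qquad V(0)=1,\qquad\nabla V(0)=0,\\
D^2V(0)=\operatorname{diag}(\gamma_1,\gamma_2),\qquad\gamma_1\gamma_2\ne0.
\end{gathered}
\end{equation}
Our purpose is to give a short proof of the following theorem of D'Aprile, Wei and Zhang.

\begin{thm}[{\cite[Theorem 1.2]{DWZ}}]\label{th1}
Under \eqref{hyp}, a blow-up sequence exists if and only if
\begin{equation}\label{pot}
\det D^2V(0)=\gamma_1\gamma_2>0.
\end{equation}
Every blow-up sequence satisfies \eqref{simple}, and there are $\de_k\to0^+$ such that
$$v_k(\de_ky)+\log(\la_k\de_k^4)\to U_{b^*}(y)\quad\hbox{in }C^2_{loc}(\C).$$
Here $b^*$ is a real number depending only on $\gamma_1,\gamma_2$. It is positive if $|\gamma_1|<|\gamma_2|$, negative if $|\gamma_1|>|\gamma_2|$, and zero if $\gamma_1=\gamma_2$.
\end{thm}

\begin{rmk}
In \cite{DWZ} the potential is of class $C^3$; two derivatives are enough here. As in \cite{DWZ}, solutions are obtained for every small $\la$ (Theorem \ref{main1}).
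\end{rmk}

In \cite{DWZ} the necessary condition and the profile are deduced from Pohozaev identities on a punctured disk, combined with the quantization of the mass at the singular source, the Laplacian vanishing theorem for non-simple blow-up (\cite{DWZ0}, \cite{WZ}) and a uniform expansion of simple blow-up solutions. Existence is proved by a Lyapunov--Schmidt reduction in $H^1_0(B_1)$, where the bound on the inverse of the linearized operator grows like $|\log\la|$ and has to be balanced against quantitative error estimates. That reduction is extended to higher $N$ in \cite{DWZ2}, and Guo and Lv \cite{GL} prove nondegeneracy and a local uniqueness property of the solutions of \cite{DWZ}.

We need neither these results on singular blow-up nor the $\la$-dependent linear theory. Apart from textbook tools and \cite{PT}, we quote only the compactness results of Brezis--Merle and Li--Shafrir for the regular equation (Section \ref{compact}) and the nondegeneracy of $U_b$ (Proposition \ref{nondeg}).

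The proof rests on two observations. First, the Pohozaev identity forces the average of $x/\bar x$, with respect to the measure $-\Delta v_k$, to converge to
\begin{equation}\label{mu}
\mu:=\frac{\gamma_2-\gamma_1}{\gamma_1+\gamma_2}.
\end{equation}
An average of unit complex numbers has modulus at most one. This already gives \eqref{pot}, and hence $|\mu|<1$. It also excludes a splitting into two antipodal peaks, which would give $|\mu|=1$.

Second, if the scale of the bubble is prescribed and $\la$ is left free, the rescaled Green formula is a \emph{regular} perturbation of \eqref{limit}. The implicit function theorem solves it after $V$ is modified by a factor depending on one complex multiplier. Since the modified problem has the same form as the original one, the same Pohozaev identity computes the multiplier. No rate of convergence for the remainder is needed, and we prove none.

Several ingredients come from earlier work. The singular field $1/x$ is used, in real notation, in \cite[Proposition 2.2]{DWZ}; see also the identities of \cite[Section 7]{DWZ0}. The elementary Lemma \ref{mlemma}, which we reprove, corresponds to \cite[Lemma 2.7]{DWZ} and \cite[Remark 1.4]{DWZ2}. Symmetrizing the Green kernel is a known device, see Senba and Suzuki \cite{SS}. The antipodal position of two peaks is a case of the results of \cite{BT}, \cite{KL}. Multipliers are treated through Kazdan--Warner or Pohozaev identities by Chang and Yang \cite{CY} and by Peng, Wang and Yan \cite{PWY}. Chae and Imanuvilov \cite{CI} apply the implicit function theorem in weighted spaces around entire Liouville solutions.

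Section 2 contains the identity, the necessary condition and the description of blow-up sequences. Section 3 contains the construction.

\medskip
\noindent{\bf NOTATION}: Products and quotients of points are complex, $\partial=\frac12(\partial_1-{\rm i}\partial_2)$, and integrals are taken with respect to area. We write $Q_b(y):=|y|^2e^{U_b(y)}$. The substitution $w=y^2-b$ is two-to-one with Jacobian $4|y|^2$, so for bounded $g$
\begin{equation}\label{change}
\intc Q_b(y)\,g(y^2-b)\,dy=16\intc\frac{g(w)}{(1+|w|^2)^2}\,dw;\qquad\hbox{in particular }\intc Q_b=16\pi.
\end{equation}
The Green function of $B_1$ is $G(x,y)=\frac1{2\pi}\log\frac{|1-x\bar y|}{|x-y|}$.

\section{Proof of Theorem \ref{th1} Part I: Necessity and the Blow-Up Profile}

\subsection{A complex Pohozaev identity}
In view of Section 3, we let the potential $e^{h_k}$ depend on $k$ and impose no uniform bound on it.

\begin{prop}\label{poho}
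Let $\la_k>0$, and let $h_k,v_k\in C^1(\overline B_1)$ satisfy
$$-\Delta v_k=\rho_k:=\la_k|x|^2e^{h_k+v_k}\ \hbox{ in }B_1,\qquad v_k=0\ \hbox{ on }\partial B_1.$$
Suppose that $M_k:=\into\rho_k$ is bounded and that $\rho_k\to0$ uniformly on $\{\e\le|x|\le1\}$ for every $\e>0$. Then, with $P_k:=\into\rho_k/x$,
\begin{align}
\into\rho_k\,x\,\partial h_k&=\frac{M_k^2}{8\pi}-2M_k+o(1),\label{p1}\\
\into\rho_k\,\partial h_k&=-P_k+o(1),\label{p2}\\
\into\rho_k\,\frac{\partial h_k}{x}&=-\frac{P_k^2}{8\pi}+o(1+|P_k|).\label{p3}
\end{align}
\end{prop}

\begin{proof}
We drop the index $k$. Let $X(x)$ be one of $x$, $1$, $1/x$. In each case $X\rho\in C^1(\overline B_1)$, because $\rho/x=\la\bar xe^{h+v}$. Since $\rho\to0$ uniformly on $\partial B_1$, the divergence theorem gives
\begin{equation}\label{div}
o(1)=\into\partial(X\rho)=\into\rho\Big(X'+\frac Xx+X\partial h+X\partial v\Big),
\end{equation}
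where $X'+X/x$ equals $2$, $1/x$, $0$ respectively. By Green's formula,
$$-4\pi\,\partial v(x)=\into\frac{\rho(y)}{x-y}\,dy+H(x),\qquad H(x):=\into\frac{\bar y\,\rho(y)}{1-x\bar y}\,dy.$$
Multiply by the bounded function $X\rho$, integrate, and symmetrize in $x$ and $y$:
\begin{equation}\label{sym}
-4\pi\into\rho X\partial v=\frac12\into\into\frac{X(x)-X(y)}{x-y}\rho(x)\rho(y)\,dx\,dy+\into\rho XH.
\end{equation}
The difference quotient equals $1$, $0$, $-1/(xy)$, so the double integral equals $M^2$, $0$, $-P^2$ respectively.

The holomorphic function $H$ tends to $0$ uniformly in $B_1$. Indeed, the region $|y|<\e$ contributes at most $M\e/(1-\e)$, while elsewhere $\rho\to0$ uniformly and $|1-x\bar y|\ge|x-y|$. By the Schwarz lemma, $(H(x)-H(0))/x\to0$ uniformly as well. Thus the last term of \eqref{sym} is $o(1)$ in the first two cases and $H(0)P+o(1)$ in the third. Substituting in \eqref{div} gives the three formulas.
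\end{proof}

\subsection{Compactness for the regular equation}\label{compact}
We recall two classical facts.

\begin{lemma}[\cite{BM}]\label{small}
Let $-\Delta u=Ke^u$ in a disk $D$, with $0\le K\le A$, $\max_{\partial D}u\le A$ and $\int_DKe^u\le\pi$. Then $u\le\max_{\partial D}u+C(A,D)$ in $D$.
\end{lemma}

\begin{proof}
Let $-\Delta u_0=Ke^u$ in $D$ and $u_0=0$ on $\partial D$, so that $u\le\max_{\partial D}u+u_0$. As $\|\Delta u_0\|_{L^1}\le\pi$, the Brezis--Merle inequality \cite[Theorem 1]{BM} gives $\int_De^{2u_0}\le C(D)$. Hence $Ke^u$ is bounded in $L^2(D)$, and $u_0$ is bounded in $L^\infty(D)$.
\end{proof}

The second fact is \cite[Theorem 3]{BM} together with the theorem of \cite{LS}, applied on an increasing sequence of annuli.

\begin{prop}[\cite{BM}, \cite{LS}]\label{alt}
Let $-\Delta u_k=K_ke^{u_k}$ in $B_{R_k}\setminus\{0\}$, where $R_k\to\infty$, the continuous functions $K_k\ge0$ converge locally uniformly in $\C\setminus\{0\}$ to a positive function, and $\int K_ke^{u_k}\le C$. Along a subsequence, one of the following holds:
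\begin{enumerate}
\item[(i)] $u_k$ is locally uniformly bounded in $\C\setminus\{0\}$;
\item[(ii)] there is a finite, possibly empty, set $S\subset\C\setminus\{0\}$ such that $u_k\to-\infty$ locally uniformly off $S\cup\{0\}$, and $K_ke^{u_k}$ converges weakly in $\C\setminus\{0\}$ to a sum of point masses $\alpha_p\in\{8\pi,16\pi,\dots\}$ at the points $p\in S$.
\end{enumerate}
\end{prop}

\subsection{The necessary condition}
Let $v_k$ be a blow-up sequence. By \eqref{eq0}--\eqref{blow}, Proposition \ref{poho} applies with $h_k=\log V$. The function $\partial\log V$ is continuous and vanishes at $0$, so the left-hand sides of \eqref{p1} and \eqref{p2} tend to zero. Moreover $M_k>\pi$ for large $k$, by Lemma \ref{small} and $\max v_k\to+\infty$. Therefore \eqref{p1}--\eqref{p3} give, in turn,
\begin{equation}\label{three}
M_k\to16\pi,\qquad P_k\to0,\qquad\into\rho_k\frac{\partial\log V}{x}\to0.
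\end{equation}
By \eqref{hyp}, the function $x^{-1}\partial\log V$ is bounded and
\begin{equation}\label{taylor}
\frac{\partial\log V(x)}{x}=\frac{\gamma_1-\gamma_2}4+\frac{\gamma_1+\gamma_2}4\,\frac{\bar x}{x}+o(1)\quad\hbox{as }x\to0.
\end{equation}
If $\gamma_1+\gamma_2=0$, then \eqref{three} and \eqref{taylor} give $\gamma_1=\gamma_2=0$, against \eqref{hyp}. So the number $\mu$ in \eqref{mu} is well defined and, taking conjugates in the last limit of \eqref{three},
\begin{equation}\label{mean}
\frac1{16\pi}\into\rho_k\,\frac x{\bar x}\,dx\to\mu.
\end{equation}
Hence $|\mu|\le1$. Since $1-\mu^2=4\gamma_1\gamma_2/(\gamma_1+\gamma_2)^2\neq0$, we obtain \eqref{pot} and $|\mu|<1$.

\subsection{The limiting profile and the simple blow-up property}
We first compute the average in \eqref{mean} for a bubble.

\begin{lemma}\label{mlemma}
The map $m(b):=\frac1{16\pi}\intc Q_b(y)\,\frac y{\bar y}\,dy$ is a homeomorphism of $\C$ onto $B_1$ which fixes $0$ and preserves arguments.
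\end{lemma}

\begin{proof}
By \eqref{change},
$$m(b)=\frac1\pi\intc\frac{w+b}{|w+b|}\,\frac{dw}{(1+|w|^2)^2}.$$
So $m$ is continuous, $m(e^{{\rm i}\theta}b)=e^{{\rm i}\theta}m(b)$, and $m$ is real on $\R$. For $w\notin\R$, the function $b\in\R\mapsto\operatorname{Re}(w+b)/|w+b|$ increases strictly to $1$. Hence $m$ increases strictly from $0$ to $1$ on $[0,+\infty)$, and the claim follows.
\end{proof}

Whenever \eqref{pot} holds we have $|\mu|<1$, and we define
$$b^*:=m^{-1}(\mu).$$
This number is real and has the sign of $\mu=(\gamma_2^2-\gamma_1^2)/(\gamma_1+\gamma_2)^2$, as stated in Theorem \ref{th1}.

Choose $r_k$ with $\int_{B_{r_k}}\rho_k=\pi$; then $r_k\to0$. For $|y|<1/r_k$ set
\begin{equation}\label{resc}
u_k(y):=v_k(r_ky)+\log(\la_kr_k^4),\qquad f_k:=-\Delta u_k=V(r_ky)|y|^2e^{u_k},
\end{equation}
and extend $f_k$ by zero. By \eqref{three} and \eqref{mean},
\begin{equation}\label{four}
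\into f_k=\pi,\qquad\intc f_k\to16\pi,\qquad\intc\frac{f_k}y=r_kP_k\to0,\qquad\intc f_k\frac y{\bar y}\to16\pi\mu.
\end{equation}
We apply Proposition \ref{alt} to an arbitrary subsequence. In case (ii) the set $S$ does not meet $B_1$, whose mass is only $\pi$. So in both cases $u_k\le C$ on $\partial B_{1/2}$, and superharmonicity and Lemma \ref{small} give
\begin{equation}\label{origin}
\min_{\partial B_{1/2}}u_k\le u_k\le\max_{\partial B_{1/2}}u_k+C\quad\hbox{in }B_{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1: case {\rm(ii)} does not occur.}
In that case $f_k\to0$ uniformly in $B_{1/2}$ by \eqref{origin}, and $S\ne\emptyset$ by the first relation in \eqref{four}. As $1/y$ is locally integrable and vanishes at infinity, the third relation gives $\sum_{p\in S}\alpha_p/p=0$. Thus $S$ has at least two points. Since $\sum\alpha_p\le16\pi$, we must have $S=\{p,-p\}$ and $\alpha_{\pm p}=8\pi$. No mass is then lost at infinity, and the last relation gives $\mu=p/\bar p$. This contradicts $|\mu|<1$.

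\medskip\noindent\emph{Step 2: the profile.}
By (i), \eqref{origin} and elliptic estimates, a further subsequence of $u_k$ converges in $C^2_{loc}(\C)$ to a solution $U_b(ty)+4\log t$ of \eqref{limit}. Its mass is $16\pi=\lim\int f_k$, so $f_k$ converges in $L^1(\C)$. Passing to the limit in \eqref{four} we find $m(b)=\mu$ and $\int_{B_t}Q_b=\pi$. Hence $b=b^*$, and $t$ does not depend on the subsequence either. The whole sequence therefore converges, and we take $\de_k=r_k/t$.

\medskip\noindent\emph{Step 3: the blow-up is simple.}
Otherwise, along a subsequence, $v_k(x_k)+4\log|x_k|+\log\la_k\to+\infty$ for some points $x_k$. Then $s_k:=|x_k|\to0$ by \eqref{blow}, and $s_k/r_k\to\infty$ by Step 2. Rescale as in \eqref{resc} with $s_k$ in place of $r_k$. The maxima of the resulting functions on the unit circle tend to $+\infty$, so Proposition \ref{alt} provides a concentration point on that circle. Hence, along a subsequence, $\int_{|y|>s_k/(2r_k)}f_k\ge8\pi-o(1)$. This contradicts the convergence of $f_k$ in $L^1(\C)$.

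\medskip
Only the existence statement of Theorem \ref{th1} remains to be proved.

\section{Proof of Theorem \ref{th1} Part II: Existence of Blow-Up Sequences}

\begin{thm}\label{main1}
Assume \eqref{hyp} and \eqref{pot}. For every small $\la>0$ there is a solution $v_\la$ of
\begin{equation}\label{eq1}
-\Delta v=\la V(x)|x|^2e^v\ \hbox{ in }B_1,\qquad v=0\ \hbox{ on }\partial B_1,
\end{equation}
such that $v_{\la_k}$ is a blow-up sequence whenever $\la_k\to0^+$.
\end{thm}

\subsection{The rescaled Green operator}
Put $\ell(y):=\log(2+|y|)$. We use two Banach spaces of continuous real functions on $\C$:
\begin{align*}
E&:=\{\phi:\ \phi/\ell\hbox{ has a finite limit at }\infty\},&\|\phi\|_E&:=\sup|\phi|/\ell,\\
Y&:=\{f:\ (1+|y|)^4f\hbox{ is bounded}\},&\|f\|_Y&:=\sup(1+|y|)^4|f|.
\end{align*}
Division by $\ell$ identifies $E$ with $C(\widehat\C)$, where $\widehat\C=\C\cup\{\infty\}$. Let $q(x):=x/\max\{1,|x|\}$, and for $\de\in[0,1]$ and $y\in\C$ define
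$$T_\de f(y):=\frac1{2\pi}\int_{\{\de|\eta|<1\}}\log\frac{|1-q(\de y)\,\de\bar\eta|}{|y-\eta|}\;V(\de\eta)f(\eta)\,d\eta.$$
For $\de>0$ and $\de|y|\le1$ this reads
\begin{equation}\label{green}
T_\de f(y)=\int_{B_{1/\de}}\Big(G(\de y,\de\eta)+\frac{\log\de}{2\pi}\Big)V(\de\eta)f(\eta)\,d\eta.
\end{equation}
The operator $T_0$ is the logarithmic potential. It is symmetric, and for $f\in Y$ it has the standard properties
\begin{equation}\label{T0}
-\Delta T_0f=f,\qquad T_0f(y)=-\frac{\log|y|}{2\pi}\intc f+o(1)\quad\hbox{as }|y|\to\infty.
\end{equation}

\begin{lemma}\label{Tlemma}
Each $T_\de:Y\to E$ is compact, and $\de\mapsto T_\de$ is continuous on $[0,1]$ in the operator norm.
\end{lemma}

\begin{proof}
Write $T_\de f(y)/\ell(y)=\intc k_{\de,y}(\eta)f(\eta)\,d\eta$, and set $k_{\de,\infty}(\eta):=-\frac1{2\pi}V(\de\eta)\mathbf 1_{\{\de|\eta|<1\}}$. If $(\de_n,y_n)\to(\de,y)$ in $[0,1]\times\widehat\C$, then $k_{\de_n,y_n}\to k_{\de,y}$ almost everywhere.

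Let $\nu$ be the finite measure $(1+|\eta|)^{-4}d\eta$. The kernels $k_{\de,y}$ are bounded in $L^2(\nu)$, because for $\de|\eta|<1$
$$\Big|\log\frac{|1-q(\de y)\,\de\bar\eta|}{|y-\eta|}\Big|\le\ell(y)+\ell(\eta)+\log^+\frac1{|y-\eta|}+|\log(1-\de|\eta|)|$$
and, using $d\nu\le|\eta|^{-2}d\eta$,
$$\int_{\{\de|\eta|<1\}}\log^2(1-\de|\eta|)\,d\nu\le\into\frac{\log^2(1-|x|)}{|x|^2}\,dx<+\infty.$$
By Vitali's theorem, $(\de,y)\mapsto k_{\de,y}\in L^1(\nu)$ is continuous on the compact space $[0,1]\times\widehat\C$, hence uniformly continuous. Since $|f|\,d\eta\le\|f\|_Y\,d\nu$, this gives the continuity in $\de$ and, by the Arzel\`a--Ascoli theorem, the compactness.
\end{proof}

For $b,c\in\C$ let
$$\psi_{b,c}(y):=\frac{\operatorname{Re}(cw)}{1+|w|^2},\qquad w=y^2-b.$$
Given $\de$ and $b$, we shall find $\phi\in E$, $a\in\R$ and $c\in\C$ such that
\begin{equation}\label{inter}
U_b+\phi-a-T_\de\big(Q_b\,e^{\phi+\psi_{b,c}}\big)=0.
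\end{equation}
By \eqref{T0} and Liouville's theorem, $T_0Q_b=U_b-\log32$. Thus for $\de=0$ and every $b$ a solution is $(\phi,a,c)=(0,\log32,0)$.

\subsection{The linearized operator}
We only have to linearize at $\de=0$, $b=b^*$. In this subsection $Q=Q_{b^*}$, $\psi_c=\psi_{b^*,c}$ and $w=y^2-b^*$.

\begin{prop}[del Pino, Esposito and Musso \cite{DEM}]\label{nondeg}
The bounded solutions of $-\Delta\phi=Q\phi$ in $\C$ are exactly the linear combinations of
$$Z_0=\frac{1-|w|^2}{1+|w|^2},\qquad Z_1=\frac{\operatorname{Re}w}{1+|w|^2},\qquad Z_2=\frac{\operatorname{Im}w}{1+|w|^2}.$$
\end{prop}

From \eqref{change} we get $\intc QZ_j=0$ for $j=0,1,2$. Then \eqref{T0} and Liouville's theorem give
\begin{equation}\label{TZ}
T_0(QZ_0)=Z_0+1,\qquad T_0(QZ_j)=Z_j\quad(j=1,2).
\end{equation}
Let $E^\perp:=\{\phi\in E:\intc QZ_j\phi=0,\ j=0,1,2\}$, a closed subspace of codimension three.

\begin{prop}\label{inv}
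The operator
$$L:E^\perp\times\R\times\C\to E,\qquad L(\phi,a,c):=\phi-a-T_0\big(Q(\phi+\psi_c)\big),$$
is an isomorphism of real Banach spaces.
\end{prop}

\begin{proof}
The map $(\phi,a,c)\mapsto\phi$ has kernel and cokernel of dimension three, and $L$ is a compact perturbation of it. So $L$ is Fredholm of index zero, and it suffices to prove that it is injective.

Suppose $L(\phi,a,c)=0$. Multiply by $QZ_j$, integrate, and use the symmetry of $T_0$ and \eqref{TZ}. For $j=1,2$ we get $\intc Q\psi_cZ_j=0$. Since $\psi_c=(\operatorname{Re}c)Z_1-(\operatorname{Im}c)Z_2$, it follows that $c=0$. For $j=0$ we then get $\intc Q\phi=0$. By \eqref{T0}, $\phi=a+T_0(Q\phi)$ is thus a bounded solution of $-\Delta\phi=Q\phi$. As $\phi\in E^\perp$, Proposition \ref{nondeg} gives $\phi=0$, and so $a=0$.
\end{proof}

\subsection{The nonlinear problem: an implicit function argument}

\begin{prop}\label{nonl}
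There are $\de_0\in(0,1)$, a closed disk $D$ centered at $b^*$, and a continuous map
$$[0,\de_0]\times D\ni(\de,b)\longmapsto(\phi,a,c)\in E^\perp\times\R\times\C$$
which solves \eqref{inter} and satisfies $\|\phi\|_E\le1$. Moreover $(\phi,a,c)\to(0,\log32,0)$ as $\de\to0$, uniformly for $b\in D$.
\end{prop}

\begin{proof}
The map $g\mapsto Q_{b^*}e^g$ is of class $C^1$ from the open unit ball of $E$ into $Y$. Indeed, on that ball $e^g\le2+|y|$, and $Q_{b^*}(2+|y|)\ell^2\in Y$ because $Q_{b^*}=O(|y|^{-6})$. We have $Q_be^{\phi+\psi_{b,c}}=Q_{b^*}e^g$ with $g=U_b-U_{b^*}+\phi+\psi_{b,c}$. Here $U_b-U_{b^*}$ and $\psi_{b,c}$ are Lipschitz in $b$ for the supremum norm, and $\psi_{b,c}$ is real linear in $c$.

By Lemma \ref{Tlemma}, the left-hand side of \eqref{inter} and its derivative in $(\phi,a,c)$ are therefore jointly continuous near $(\de,b,\phi,a,c)=(0,b^*,0,\log32,0)$. At this point the derivative is $L$, so the implicit function theorem with the continuous parameters $(\de,b)$ applies. By local uniqueness the solution equals $(0,\log32,0)$ on $\{0\}\times D$, and the last assertion follows from uniform continuity.
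\end{proof}

We now return to the unit disk. For $(\de,b)\in(0,\de_0]\times D$ set
$$f:=\mathbf 1_{B_{1/\de}}V(\de y)\,Q_b\,e^{\phi+\psi_{b,c}},\qquad M:=\intc f,\qquad\rho(x):=\de^{-2}f(x/\de),$$
and let $v(x):=\into G(x,x')\rho(x')\,dx'$, which belongs to $C^1(\overline B_1)$. By \eqref{green} and \eqref{inter},
\begin{equation}\label{v}
v(\de y)=U_b(y)+\phi(y)-a-\frac M{2\pi}\log\de\quad\hbox{for }|y|\le1/\de.
\end{equation}
Consequently
\begin{equation}\label{mod}
-\Delta v=\rho=\Lambda|x|^2e^{h+v}\ \hbox{ in }B_1,\qquad v=0\ \hbox{ on }\partial B_1,
\end{equation}
where
$$h(x):=\log V(x)+\psi_{b,c}(x/\de),\qquad\Lambda:=e^a\de^{\frac M{2\pi}-4}.$$
This is problem \eqref{eq1} as soon as $c=0$ and $\Lambda=\la$.

Since $\|\phi\|_E\le1$, we have
\begin{equation}\label{decay}
f(y)\le C(1+|y|)^{-5},\qquad\rho(x)\le C\de^3|x|^{-5}.
\end{equation}
By dominated convergence $M$ and $\Lambda$ are continuous in $(\de,b)$ and, as $\de\to0$,
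\begin{equation}\label{conv}
\|f-Q_b\|_{L^1(\C)}\to0,\qquad M\to16\pi,\qquad\frac{\log\Lambda}{\log\de}\to4,\qquad\hbox{uniformly for }b\in D.
\end{equation}

\subsection{The reduced equation}

\begin{prop}\label{red}
Let $\kappa:=\frac4{3(\gamma_1+\gamma_2)}$. As $\de\to0$,
$$m(b)+\kappa\,\de^{-2}\,\overline{c(\de,b)}\to\mu\quad\hbox{uniformly for }b\in D.$$
\end{prop}

\begin{proof}
It is enough to argue along an arbitrary sequence of pairs $(\de,b)$ with $\de\to0$ and $b\in D$. By \eqref{decay} and \eqref{conv}, Proposition \ref{poho} applies to \eqref{mod}. With $w=y^2-b$, differentiation gives
$$\frac{\partial\psi_{b,c}(y)}y=\frac{c-\bar c\,\bar w^2}{(1+|w|^2)^2}.$$
This function is bounded by $|c|$. By \eqref{change} and rotational symmetry, its integral against $Q_b$ is $16c\intc(1+|w|^2)^{-4}dw=\frac{16\pi}3c$. Together with \eqref{taylor}, \eqref{decay} and \eqref{conv}, this yields
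\begin{align*}
\into\rho\,\partial h&=o(1)+O(|c|/\de),\\
\into\rho\,\frac{\partial h}x&=4\pi(\gamma_1+\gamma_2)\big(\overline{m(b)}-\mu\big)+\frac{16\pi}3\frac c{\de^2}+o\Big(1+\frac{|c|}{\de^2}\Big).
\end{align*}
By the first line and \eqref{p2}, the quantity $P=\into\rho/x$ satisfies $|P|^2=o(1)+O(|c|^2/\de^2)$. Because $c\to0$, this is $o(1+|c|/\de^2)$. Hence \eqref{p3} becomes
$$4\pi(\gamma_1+\gamma_2)\big(\overline{m(b)}-\mu\big)+\frac{16\pi}3\frac c{\de^2}=o\Big(1+\frac{|c|}{\de^2}\Big).$$
It follows that $c/\de^2$ is bounded, and therefore that the right-hand side is $o(1)$. We conclude by dividing by $4\pi(\gamma_1+\gamma_2)$ and taking conjugates.
\end{proof}

\subsection*{Proof of Theorem \ref{main1}}
Let $\la>0$ be small. For $(b,t)\in D\times[3,5]$ put $\de=\la^{1/t}$ and
$$\Theta_\la(b,t):=\bigg(m^{-1}\Big(m(b)+\kappa\,\de^{-2}\,\overline{c(\de,b)}\Big),\ \frac{\log\Lambda(\de,b)}{\log\de}\bigg).$$
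By Proposition \ref{red}, Lemma \ref{mlemma} and \eqref{conv}, the map $\Theta_\la$ is well defined and continuous for small $\la$, and it converges uniformly to the constant $(b^*,4)$ as $\la\to0^+$. So for small $\la$ it maps $D\times[3,5]$ into itself, and Brouwer's theorem provides a fixed point. At this point $c=0$ and $\Lambda=\de^t=\la$. By \eqref{mod}, the corresponding function $v_\la=v$ solves \eqref{eq1}.

As $\la\to0^+$ we have $\de\le\la^{1/5}\to0$. The mass of $v_\la$ tends to $16\pi$ by \eqref{conv}, and $v_\la(0)\to+\infty$ by \eqref{v}. Finally, let $|x|\ge\e$. In the Green formula defining $v_\la(x)$, the kernel is bounded on $\{|x'|\le\e/2\}$, and on the rest of the disk $\rho\le C(\e)$ by \eqref{decay}. Thus $v_\la(x)\le C(\e)$. This proves Theorem \ref{main1} and completes the proof of Theorem \ref{th1}. \qed

\end{document}
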